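\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dist}{\mathcal{D}'}
\newcommand{\bD}{\overline{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Jmp}{Jmp}

\title{Markovian Behaviors and First Order Equations}
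\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Willems conjectured that a linear system of partial differential equations with constant coefficients can be written in first order form exactly when it is Markovian, meaning that solutions which agree on a separating set can be glued along it. Rocha and Willems found a counterexample, which left open how either property is to be characterized. Both questions are answered here. The Markov property is algorithmically undecidable in every fixed dimension $n\geq18$, so no effective condition on the equations characterizes it. First order form is equivalent to a stable version of gluing: a limit of piecewise solutions whose total jump tends to zero must be a solution. The same holds for state representations, and the admissible size of the jumps is determined exactly. We also prove the original conjecture for one unknown function in any number of variables, which settles the dimensions in which it is true.
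\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with what the gluing of trajectories reveals about the equations of a system. For a linear system evolving in time, the answer is classical. Suppose that whenever two trajectories take the same value at some instant, one may follow the first up to that instant and the second afterwards. Then the system is described by differential equations of first order, and conversely. This equivalence is the reason that the notion of \emph{state} can be defined without reference to equations.

For systems distributed in space, an instant is replaced by a closed set that separates $\RR^n$ into two open parts. A system is called \emph{Markovian} if any two smooth trajectories which agree on such a set can be glued along it. In the collection \emph{Unsolved Problems in Mathematical Systems and Control Theory}, Willems conjectured that the solution set of a linear constant coefficient system is Markovian if and only if it is the solution set of a first order one. He made a parallel conjecture for state variables \cite{W04}. Rocha and Willems then found a Markovian system that is not of first order \cite{RW06}. Two questions remained. Which condition on the equations does correspond to the Markov property? And which property of the trajectories does correspond to first order equations? Willems posed the second one again as an open problem in 2012 \cite{W12}.

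The first question has a negative answer. From a polynomial $P$ with integer coefficients we construct a system, all of whose solutions are analytic, that is Markovian exactly when $P$ has no zero in the natural numbers. It follows that \emph{the Markov property is undecidable} in each dimension $n\geq18$ (Theorem~\ref{thm:undecidable}). Since first order representability is decidable, the conjecture cannot be repaired by any effective change to its algebraic side. The difficulty is that equations with constant coefficients do not single out the integers. We obtain variable coefficients from the separating set instead: the equations force its normal direction to act on the data as multiplication by the coordinates.

The second question has a positive answer, once gluing is made stable under small errors. Cut $\RR^n$ into pieces, place a trajectory on each piece, and integrate the jumps over the interfaces. We prove that \emph{a system is of first order if and only if it contains every limit of such patchworks whose total jump tends to zero} (Theorem~\ref{thm:stable}). If only the jumps of some of the variables are counted, the same theorem characterizes state representations. On grids of mesh $h$, a tolerance $\omega(h)$ for the jumps yields this characterization precisely when $\omega(h)$ is $o(h)$ but not $o(h^2)$ (Theorem~\ref{thm:tolerance}). Thus the original conjecture fails because exact agreement is too strong a hypothesis.

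There is nevertheless a large class for which exact agreement suffices. When there is one unknown function, gluing along level sets makes the trajectories into a lattice, and from this we deduce the conjecture in any number of variables. As a result, the conjecture for $q$ functions of $n$ variables \emph{holds exactly when $n=1$ or $q=1$} (Corollary~\ref{cor:range}).

\subsection*{Related work and open questions}

The theory for $n=1$ is due to Rapisarda and Willems \cite{RaW97}. Besides their counterexample, Rocha and Willems introduced a \emph{strong} Markov property, which also constrains the restrictions of a system to linear subspaces. They showed that for finite-dimensional solution spaces it corresponds to first order equations of a special form \cite{RW06}. They also studied planar systems with infinite-dimensional solution spaces \cite{RW05} and planar scalar systems \cite{RW11}. Theorem~\ref{thm:scalar} treats scalar systems in all dimensions, assuming only the original Markov property. Other special cases of the conjecture were considered by Zhang and Kwong \cite{ZK05}.

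Lomadze characterized the solution sets of linear constant coefficient systems, of unrestricted order, by a completeness condition on jets \cite{L14}. Jets also enter the proof of Theorem~\ref{thm:stable}, although its hypothesis concerns only values on interfaces. Measuring a piecewise smooth function by the jump part of its derivative is standard in the theory of functions of bounded variation \cite{AFP}. The scalar case rests on the lattice approximation theorem of Kakutani and Stone \cite{K41,S48}.

Encoding a Diophantine equation by Euler operators $z_j\,\partial/\partial z_j$ is a known device for equations with variable coefficients; see Denef and Lipshitz \cite{DL84}. What we add is a way to produce these operators from constant coefficients and an unknown interface. The number $18$ comes from Matiyasevich's nine unknowns theorem \cite{J82}. We do not know whether the Markov property is decidable for $2\leq n\leq17$.

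\subsection*{Plan of the paper}

Section~\ref{sec:behaviors} fixes the definitions and describes the Markov property for systems with analytic solutions. Section~\ref{sec:range} determines the dimensions in which the original conjecture holds. Section~\ref{sec:undecidable} proves undecidability, and Section~\ref{sec:stable} characterizes first order and state representations. These three sections depend only on Section~\ref{sec:behaviors}. In Appendix~\ref{app:strong} we show that the strong Markov property is neither necessary nor sufficient for first order representability.

\section{Behaviors and gluing}\label{sec:behaviors}

We begin with the two properties to be compared, one of equations and one of trajectories. Throughout, $\NN$ contains $0$, and $\Dist$ is the space of real distributions on $\RR^n$ with its weak topology.

\subsection{Background on differential behaviors}

\begin{definition}
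A \emph{behavior} is a closed, translation invariant linear subspace $\B\subseteq(\Dist)^q$. Its elements are \emph{trajectories}, and $\B^\infty$ is the space of smooth ones. A \emph{law} of $\B$ is a row $\ell\in\RR[\xi_1,\ldots,\xi_n]^{1\times q}$ such that $\ell(\partial)w=0$ for all $w\in\B$.

The behavior is \emph{differential} if $\B=\ker R(\partial)$ for a polynomial matrix $R$ with $q$ columns. It is \emph{of first order} if $R$ can be chosen with all entries of total degree at most one.
\end{definition}

The convolution of a trajectory with a test function is a limit of linear combinations of its translates, and so is again a trajectory. Hence $\B^\infty$ is dense in $\B$, and inclusions between behaviors may be checked on smooth trajectories.

Let
\[
J(\B)=\{(w(0),\nabla w(0))\mid w\in\B^\infty\}
\]
be the space of $1$-jets of $\B$. By translation invariance and density, a row of degree at most one is a law exactly when it annihilates $J(\B)$. This gives the following test.

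\begin{lemma}\label{lem:jets}
A behavior $\B$ of first order contains every smooth function whose $1$-jet at each point lies in $J(\B)$.\qed
\end{lemma}

\begin{remark}\label{rem:decidable}
The laws of $\ker R(\partial)$ are exactly the polynomial combinations of the rows of $R$; see \cite{O90}. For rational $R$ one can therefore decide whether $\ker R(\partial)$ is of first order. Normal forms with respect to a Gr\"obner basis give the finite-dimensional space of laws of degree at most one. One then tests whether the rows of $R$ lie in the module which that space generates.
\end{remark}

\subsection{The Markov property}

\begin{definition}[\cite{W04,RW06}]\label{def:markov}
A \emph{cut} is a partition $(S_-,S_0,S_+)$ of $\RR^n$ in which $S_-$ and $S_+$ are open and nonempty. A behavior $\B$ is \emph{Markovian} if, for every cut and all $w_-,w_+\in\B^\infty$ that agree on $S_0$, the function equal to $w_-$ on $S_-\cup S_0$ and to $w_+$ on $S_+$ belongs to $\B$.
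\end{definition}

This is called the weak Markov property in \cite{RW06}. After subtracting $w_-$, it says that
\begin{equation}\label{eq:markov}
w\in\B^\infty\ \text{ and }\ w|_{S_0}=0\quad\Longrightarrow\quad\one_{S_+}w\in\B .
\end{equation}
One half of the conjecture is known, and we include its short proof.

\begin{proposition}\label{prop:easy}
Every behavior of first order is Markovian.
\end{proposition}

\begin{proof}
Let $w$ be as in \eqref{eq:markov} and put $v=\one_{S_+}w$. Any segment from $S_+$ to its complement meets $S_0$, so $v$ is locally Lipschitz. Its first distributional derivatives are therefore its pointwise derivatives, which exist almost everywhere. They agree with those of $w$ on $S_+$, and they vanish almost everywhere on $\{v=0\}$. Hence $v$ satisfies every first order law.
\end{proof}

\subsection{Analytic behaviors}

Call a behavior \emph{analytic} if all of its trajectories are real analytic. For such behaviors, the Markov property is a statement about zero sets. By a \emph{hypersurface} we mean a nonempty connected real analytic submanifold of codimension one, not necessarily closed.

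\begin{lemma}\label{lem:analytic}
Let $\B$ be an analytic behavior.
\begin{enumerate}
\item $\B$ is Markovian if and only if $\{w\neq0\}$ is connected for every nonzero $w\in\B$.
\item If $\B$ is not Markovian, then some nonzero $w\in\B$ vanishes on a hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w\neq0$ is analytic, then $\one_{S_+}w$ is not analytic for any cut. By \eqref{eq:markov}, $\B$ thus fails to be Markovian exactly when some nonzero $w\in\B$ vanishes on the set $S_0$ of a cut. In that case the dense set $\{w\neq0\}$ meets both $S_-$ and $S_+$, so it is disconnected. Conversely, a disconnection of $\{w\neq0\}$ is a cut with $S_0=\{w=0\}$. This proves (1).

For (2), take such a trajectory $w$ and cut, and let $u$ be a nonzero component of $w$. Every zero of $u$ has finite order, so it lies in one of the sets
\[
\{\partial^\alpha u=0,\ \nabla\partial^\alpha u\neq0\},\qquad\alpha\in\NN^n.
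\]
Hence $S_0$ is covered by countably many hypersurfaces.

Choose balls of equal radius in $S_-$ and $S_+$. Every segment joining them meets $S_0$. The orthogonal projection of $S_0$ along the line through their centers therefore contains an $(n-1)$-dimensional ball, and $S_0$ has positive $(n-1)$-dimensional Hausdorff measure. So $S_0$ meets one of the hypersurfaces in a set of positive measure. The restriction of $w$ to that hypersurface is analytic, and hence is zero.
\end{proof}

\begin{remark}\label{rem:dummy}
An analytic differential behavior on $\RR^n$ gives one on $\RR^{n+1}$, by adding the equation $\partial_{n+1}w=0$. By Lemma~\ref{lem:analytic}(1), the second is Markovian if and only if the first is.
\end{remark}

We freely use complex unknowns and equations, each of which stands for two real ones. The following example is simpler than the one in \cite{RW06} and has the same effect.

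\begin{example}\label{ex:affine}
Let $n\geq2$ and $z=x_1+ix_2$. The functions $a+bz$ with $a,b\in\CC$ form a differential behavior $\A$ with $q=2$, defined by
\begin{equation}\label{eq:affine}
\partial_2w=i\,\partial_1w,\qquad\partial_kw=0\quad(k\geq3),\qquad\nabla\partial_1w=0 .
\end{equation}
The zero set of a nonzero trajectory is empty or an affine subspace of codimension two, so $\A$ is Markovian. Every $1$-jet of $z^2$ lies in $J(\A)$, so $\A$ is not of first order by Lemma~\ref{lem:jets}. Adjoining components that are required to vanish gives such an example for every $q\geq2$.
\end{example}

\section{The range of the original conjecture}\label{sec:range}

Example~\ref{ex:affine} leaves only the cases $n=1$ and $q=1$. In this section we show that the conjecture holds in both.

\subsection{One independent variable}

This case belongs to the theory of \cite{RaW97}. We give the argument in the form needed for Definition~\ref{def:markov}.

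\begin{proposition}\label{prop:ode}
For $n=1$, every Markovian differential behavior is of first order.
\end{proposition}

\begin{proof}
Let $\ell=\ell_0+\xi\ell'$ be a law of degree at least two, with $\ell_0$ constant, and let $H$ be the Heaviside function. For $w\in\B^\infty$, the distribution $\ell(\partial)(Hw)$ is a linear combination of $\delta$ and its derivatives, in which $\delta$ has coefficient $(\ell'(\partial)w)(0)$. By \eqref{eq:markov}, this coefficient vanishes whenever $w(0)=0$. It therefore equals $c\,w(0)$ for a constant row $c$.

By translation invariance, $\ell'-c$ is a law. So is $\ell-\xi(\ell'-c)=\ell_0+\xi c$. Induction on the degree shows that all laws are generated by those of degree at most one.
\end{proof}

\subsection{One unknown function}

We use the following theorem of Kakutani and Stone \cite{K41,S48}. Let $X$ be a compact Hausdorff space, and let $L\subseteq C(X,\RR)$ be closed under pointwise maximum and minimum. If $f\in C(X,\RR)$ agrees at each pair of points with some member of $L$, then $f$ is a uniform limit of members of $L$.

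\begin{theorem}\label{thm:scalar}
Let $q=1$ and let $n$ be arbitrary. A nonzero differential behavior $\B$ is Markovian if and only if there are a linear subspace $V\subseteq\RR^n$ and a real linear form $\lambda$ such that
\begin{equation}\label{eq:scalar}
\B=\{w\in\Dist\mid\partial_vw=\lambda(v)w\ \text{ for all }v\in V\}.
\end{equation}
In particular, every Markovian scalar differential behavior is of first order.
\end{theorem}

\begin{proof}
A behavior of the form \eqref{eq:scalar} is Markovian by Proposition~\ref{prop:easy}. Conversely, let $\B\neq0$ be Markovian, and let $C$ be its space of continuous trajectories.

We first check that $C$ is a lattice. If $w\in\B^\infty$ changes sign, then \eqref{eq:markov} for the cut $(\{w<0\},\{w=0\},\{w>0\})$ gives $\max(w,0)\in\B$. If $w$ does not change sign, this is trivial. By mollification the same holds for $w\in C$. Since $C$ is a vector space, it is closed under maximum and minimum.

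Choose $w_0\in C$ with $w_0(0)=1$. For $h\in\RR^n$, the space
\[
E_h=\{(w(0),w(h))\mid w\in C\}
\]
is a vector sublattice of $\RR^2$ that projects onto both factors. It is thus either $\RR^2$ or a line of positive slope. Let $G$ be the set of $h$ for which it is a line, that is,
\[
G=\{h\mid w(h)=w_0(h)w(0)\text{ for all }w\in C\}.
\]
By translation invariance, each $w\in C$ satisfies
\begin{equation}\label{eq:periodic}
w(x+h)=w_0(h)w(x)\qquad(x\in\RR^n,\ h\in G).
\end{equation}
It follows that $G$ is a closed subgroup, and that $w_0$ restricts to a continuous homomorphism $G\to\RR_{>0}$.

Conversely, let $f$ be any continuous function satisfying \eqref{eq:periodic}. At any two points $x,y$ it agrees with a member of $C$. Indeed, if $y-x\notin G$ then both values may be prescribed, and if $y-x\in G$ then it is enough to match the value at $x$. Applying the Kakutani--Stone theorem on larger and larger balls, we see that $f$ is a locally uniform limit of trajectories. Hence $f\in C$.

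Write $G=V\oplus\Lambda$, where $V$ is a linear subspace and $\Lambda$ is a discrete subgroup of $V^\perp$. The homomorphism $\log w_0|_G$ extends to a linear form $\lambda$ on $\RR^n$. We have shown that $C$ consists of the functions $e^\lambda F$ with $F$ continuous and $G$-periodic. This gives the inclusion $\subseteq$ in \eqref{eq:scalar}.

A smooth member of the right-hand side of \eqref{eq:scalar} has the form $e^\lambda F$ with $F$ invariant under $V$. Near any given point, $F$ agrees with a continuous $G$-periodic function: multiply it by a cutoff with small support in the $V^\perp$ directions and sum over $\Lambda$. So $e^\lambda F$ agrees near each point with a trajectory. It therefore satisfies the differential equations of $\B$, which gives the other inclusion.
\end{proof}

Together with Propositions~\ref{prop:easy} and~\ref{prop:ode} and Example~\ref{ex:affine}, this proves the following.

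\begin{corollary}\label{cor:range}
The Markovian differential behaviors in $\Dist(\RR^n)^q$ coincide with those of first order if and only if $n=1$ or $q=1$.\qed
\end{corollary}

\section{Undecidability of the Markov property}\label{sec:undecidable}

We now attach an analytic behavior to each Diophantine equation. A solution of the equation will give a trajectory that vanishes on a sphere. The main work is the converse: a nonzero trajectory that vanishes on any hypersurface at all gives a solution of the equation.

\subsection{The behavior of a polynomial}

\begin{notation}
Fix $d\geq3$, and identify $\RR^{2d}$ with $\CC^d$. Write $D_j=\partial/\partial z_j$ and $\bD_j=\partial/\partial\bar z_j$, and put $\bD u=(\bD_1u,\ldots,\bD_du)$. The letters $\beta,\gamma,m$ denote multi-indices in $\NN^d$, and $e_1,\ldots,e_d$ are the standard basis vectors.

Let $P\in\ZZ[t_1,\ldots,t_d]$ and $N=\max(2,\deg P)$. Write $(x)_k=x(x+1)\cdots(x+k-1)$. Since $(x)_k$ is monic of degree $k$, there are unique integers $c_\beta$, computable from $P$, with
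\[
P(t)=\sum_{|\beta|\leq N}c_\beta\,(t_1+2)_{\beta_1}\prod_{j=2}^d(t_j+1)_{\beta_j}.
\]
They are chosen so that
\begin{equation}\label{eq:euler}
\sum_{|\beta|\leq N}c_\beta D^\beta\big(z^{\beta+e_1}z^m\big)=P(m)\,z^{m+e_1}\qquad\text{for all }m\in\NN^d .
\end{equation}
\end{notation}

\begin{definition}\label{def:BP}
The behavior $\B_P$ has the complex unknowns
\[
\varphi_\beta\quad(|\beta|\leq N),\qquad
\chi_{k,\beta}\quad(1\leq k\leq d,\ 1\leq|\beta|\leq N),\qquad
\psi_\beta\quad(|\beta|=N-1).
\]
We use two abbreviations, which are not further unknowns. For $1\leq|\gamma|\leq N+1$, put
\[
f_\gamma=\bD_j\varphi_{\gamma-e_j},\qquad\text{where $j$ is the least index with }\gamma_j>0 .
\]
For $2\leq|\gamma|\leq N+1$, put
\[
h_{k,\gamma}=D_kf_\gamma-\gamma_kf_{\gamma-e_k},
\]
where the last term is omitted if $\gamma_k=0$. The equations of $\B_P$ are the following, for all indices in the ranges above and all $1\leq j\leq d$:
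\begin{align}
\bD_jf_\gamma&=0,\label{eq:E1}\\
\bD_j\varphi_\beta&=f_{\beta+e_j},\label{eq:E2}\\
\bD_j\chi_{k,\beta}&=h_{k,\beta+e_j},\label{eq:E3}\\
\psi_\beta&=\sum_{l=1}^dD_l\varphi_{\beta+e_l}-f_\beta,\label{eq:E4}\\
\sum_{|\beta|\leq N}c_\beta D^\beta f_{\beta+e_1}&=0.\label{eq:E5}
\end{align}
\end{definition}

Taking real and imaginary parts gives a finite system on $\RR^{2d}$ with constant rational coefficients. The intended solutions have $f_\gamma=z^\gamma g$ for one entire function $g$. Equation \eqref{eq:E3} will enforce the commutation rule between $D_k$ and $z_j$, equation \eqref{eq:E4} will exclude degenerate interfaces such as hyperplanes, and equation \eqref{eq:E5} records $P$.

\begin{lemma}\label{lem:BPanalytic}
The behavior $\B_P$ is analytic.
\end{lemma}

\begin{proof}
A distribution annihilated by every $\bD_j$ is an entire function. So the $f_\gamma$ are entire by \eqref{eq:E1}, and hence so are the $h_{k,\gamma}$. By \eqref{eq:E2} and \eqref{eq:E3}, the distributions
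\[
\varphi_\beta-\sum_j\bar z_jf_{\beta+e_j}\qquad\text{and}\qquad\chi_{k,\beta}-\sum_j\bar z_jh_{k,\beta+e_j}
\]
are entire as well. Finally, $\psi_\beta$ is analytic by \eqref{eq:E4}.
\end{proof}

\begin{proposition}\label{prop:forward}
If $P$ has a zero in $\NN^d$, then $\B_P$ is not Markovian.
\end{proposition}

\begin{proof}
Let $P(m)=0$. Put $g=z^m$ and $\rho=|z|^2-1$, and define
\[
\varphi_\beta=\rho\,z^\beta g,\qquad
\chi_{k,\beta}=\rho\,z^\beta D_kg,\qquad
\psi_\beta=\rho\Big(z^\beta g+\sum_lD_l(z^{\beta+e_l}g)\Big).
\]
Since $\bD_j\rho=z_j$, we have $f_\gamma=z^\gamma g$ and $h_{k,\gamma}=z^\gamma D_kg$, and \eqref{eq:E1}--\eqref{eq:E3} hold. Equation \eqref{eq:E4} follows from $\sum_lz_lD_l\rho=\rho+1$, and \eqref{eq:E5} follows from \eqref{eq:euler}. This trajectory is nonzero and vanishes on the unit sphere, so Lemma~\ref{lem:analytic}(1) applies.
\end{proof}

\subsection{Trajectories that vanish on a hypersurface}

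Throughout this subsection, fix a nonzero trajectory of $\B_P$ that vanishes on a hypersurface $\Sigma$. After shrinking $\Sigma$, choose a real analytic real-valued function $\rho$ near $\Sigma$ that vanishes on $\Sigma$ and has $d\rho\neq0$. Then $\bD_j\rho=\overline{D_j\rho}$ and $\bD\rho\neq0$.

We use two elementary facts. First, an entire function that vanishes on $\Sigma$ is zero, because the zero set of a nonzero entire function has real codimension at least two. Second, if a smooth complex function $u$ vanishes on $\Sigma$, then there is a complex function $\lambda_u$ on $\Sigma$ with
\begin{equation}\label{eq:normal}
D_ju=\lambda_uD_j\rho,\qquad\bD_ju=\lambda_u\bD_j\rho\qquad\text{on }\Sigma .
\end{equation}

Not all $f_\gamma$ are zero. Otherwise the $\varphi_\beta$ and $\chi_{k,\beta}$ would be entire and would vanish on $\Sigma$, and the whole trajectory would be zero. So we may choose one of the $\varphi_\beta$, call it $\varphi_*$, such that the vector of entire functions
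\[
a_*=\bD\varphi_*
\]
is nonzero. Let $\M$ be the field of quotients of entire functions, and let $L=\M a_*$ be the line in $\M^d$ spanned by $a_*$.

\begin{lemma}\label{lem:rankone}
Let $a$ be any nonzero vector in $L$. There are unique $g_1,\ldots,g_{N+1}\in\M$ such that
\begin{equation}\label{eq:powers}
f_\gamma=g_{|\gamma|}\,a^\gamma\qquad(1\leq|\gamma|\leq N+1).
\end{equation}
They satisfy
\begin{equation}\label{eq:commutator}
g_sD_ka-g_{s-1}e_k\in L\qquad(2\leq s\leq N+1,\ 1\leq k\leq d).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be one of the $\varphi_\beta$ or $\chi_{k,\beta}$. The $2\times2$ minors of the pair $(\bD u,a_*)$ are entire, and they vanish on $\Sigma$ by \eqref{eq:normal}. So they are zero, and $\bD u\in L$.

Choose $i$ with $a_i\neq0$. By \eqref{eq:E2}, we get
\[
f_{\beta+e_j}=f_{\beta+e_i}\,a_j/a_i\qquad(|\beta|\leq N).
\]
Repeated use of this identity gives \eqref{eq:powers} with $g_s=f_{se_i}/a_i^s$, and no other choice of $g_s$ is possible. In the same way, \eqref{eq:E3} gives $b_{k,s}\in\M$ with $h_{k,\gamma}=b_{k,s}a^\gamma$ whenever $|\gamma|=s$ and $2\leq s\leq N+1$.

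Introduce indeterminates $\zeta_1,\ldots,\zeta_d$. Multiply the definition of $h_{k,\gamma}$ by $\zeta^\gamma/\gamma!$ and sum over $|\gamma|=s$. This yields
\[
b_{k,s}\frac{(a\cdot\zeta)^s}{s!}
=D_k\Big(g_s\frac{(a\cdot\zeta)^s}{s!}\Big)-\zeta_k\,g_{s-1}\frac{(a\cdot\zeta)^{s-1}}{(s-1)!}
\]
in the integral domain $\M[\zeta]$. Cancelling $(a\cdot\zeta)^{s-1}/(s-1)!$, we find
\[
g_sD_ka-g_{s-1}e_k=\frac{b_{k,s}-D_kg_s}{s}\,a .\qedhere
\]
\end{proof}

Replacing $a$ by $\mu a$, for a nonzero $\mu\in\M$, replaces $g_s$ by $\mu^{-s}g_s$. In particular, whether $g_s$ is zero does not depend on $a$.

\begin{lemma}\label{lem:nondegenerate}
Both $g_{N+1}$ and $g_N$ are nonzero.
\end{lemma}

\begin{proof}
The vectors $e_k$ do not all lie in the line $L$. Hence \eqref{eq:commutator} shows that
\begin{equation}\label{eq:upward}
g_{s-1}\neq0\quad\Longrightarrow\quad g_s\neq0\qquad(2\leq s\leq N+1).
\end{equation}
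Some $g_s$ is nonzero, so $g_{N+1}\neq0$.

Take $a=a_*$, choose $i$ with $a_i\neq0$, and let $\beta=(N-1)e_i$. The entire function $a_if_{(N+1)e_i}$ is nonzero, so there is a point of $\Sigma$ at which it does not vanish. We compute at that point. There all the $g_s=f_{se_i}/a_i^s$ are holomorphic, and $g_{N+1}$ and $a^\beta$ are nonzero.

By \eqref{eq:normal}, $a=\lambda\bD\rho$ for some $\lambda\neq0$. By \eqref{eq:E2} and \eqref{eq:powers},
\[
\bD\varphi_{\beta+e_l}=g_{N+1}a^\beta a_l\,a=\big(\lambda\,g_{N+1}a^\beta a_l\big)\bD\rho .
\]
Applying \eqref{eq:normal} to $\varphi_{\beta+e_l}$, we obtain
\[
D_l\varphi_{\beta+e_l}=\lambda\,g_{N+1}a^\beta a_l\,D_l\rho=\lambda^2g_{N+1}a^\beta\,|D_l\rho|^2 .
\]
Since $\psi_\beta$ vanishes on $\Sigma$, equation \eqref{eq:E4} now gives
\[
g_{N-1}=\lambda^2g_{N+1}\sum_l|D_l\rho|^2\neq0
\]
at the chosen point. As $N\geq2$, \eqref{eq:upward} yields $g_N\neq0$.
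\end{proof}

\begin{proposition}\label{prop:rigidity}
There are a point $p\in\CC^d$ and a nonzero entire function $g$ such that
\[
f_\gamma=(z-p)^\gamma g\qquad(1\leq|\gamma|\leq N+1).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nondegenerate}, we may multiply $a$ by $g_{N+1}/g_N$, and so assume that $g_{N+1}=g_N\neq0$. Then \eqref{eq:commutator} for $s=N+1$ gives $\mu_1,\ldots,\mu_d\in\M$ with
\begin{equation}\label{eq:Da}
D_ka=e_k+\mu_ka .
\end{equation}
Substituting this into \eqref{eq:commutator} gives $(g_s-g_{s-1})e_k\in L$ for every $k$. Hence all the $g_s$ equal one nonzero element $g\in\M$.

Differentiating \eqref{eq:Da} gives $D_lD_ka\equiv\mu_ke_l$ modulo $L$. Since derivatives commute,
\[
\mu_ke_l-\mu_le_k\in L\qquad\text{for all }k,l .
\]
Suppose $\mu_k\neq0$. As $d\geq3$, there are two different indices $l\neq k$, and they give two linearly independent vectors in $L$. This is impossible. So every $\mu_k$ is zero, and \eqref{eq:Da} says that $a=z-p$ for a constant $p\in\CC^d$.

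Each function $(z_j-p_j)g=f_{e_j}$ is entire, so $g$ is holomorphic on $\CC^d\setminus\{p\}$. By Hartogs' extension theorem, $g$ is entire.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:reduction}
Let $d\geq3$ and $P\in\ZZ[t_1,\ldots,t_d]$. The behavior $\B_P$ is Markovian if and only if $P$ has no zero in $\NN^d$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:forward}. For the other, suppose $\B_P$ is not Markovian. By Lemmas~\ref{lem:BPanalytic} and~\ref{lem:analytic}(2), some nonzero trajectory vanishes on a hypersurface. Take $p$ and $g$ from Proposition~\ref{prop:rigidity}, and expand $g=\sum_m\kappa_m(z-p)^m$. By \eqref{eq:euler}, translated by $p$, equation \eqref{eq:E5} reads
\[
\sum_{m\in\NN^d}\kappa_m\,P(m)\,(z-p)^{m+e_1}=0 .
\]
Some $\kappa_m$ is nonzero, and for that $m$ we have $P(m)=0$.
\end{proof}

We combine this with Matiyasevich's nine unknowns theorem, proved in \cite{J82}. It states that for every recursively enumerable set $E$ of positive integers there is a polynomial $Q\in\ZZ[y,t_1,\ldots,t_9]$ such that, for every positive integer $y$,
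\[
y\in E\quad\Longleftrightarrow\quad Q(y,m)=0\text{ for some }m\in\NN^9 .
\]

\begin{theorem}\label{thm:undecidable}
Fix $n\geq18$. The set of matrices $R$ over $\QQ[\xi_1,\ldots,\xi_n]$ for which $\ker R(\partial)$ is Markovian is not recursively enumerable. In particular, no algorithm decides the Markov property, even when all trajectories are promised to be analytic.
\end{theorem}

\begin{proof}
Take $E$ recursively enumerable and not recursive, and take $Q$ as above. From $y$ we can compute the equations of $\B_{Q(y,\cdot)}$ on $\RR^{18}$, and extend them to $\RR^n$ as in Remark~\ref{rem:dummy}. By Theorem~\ref{thm:reduction}, the resulting analytic behavior is Markovian if and only if $y\notin E$. The complement of $E$ is not recursively enumerable.
\end{proof}

\begin{remark}
The result is insensitive to the technical choices in Definition~\ref{def:markov}. All trajectories of $\B_P$ are analytic, so it makes no difference if one glues continuous trajectories, which is the setting of \cite{W12}. Moreover, when $\B_P$ is not Markovian, gluing already fails for a polynomial trajectory and the unit sphere. So the theorem also holds if only cuts along smooth or analytic hypersurfaces are allowed.
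\end{remark}

\section{Stable gluing}\label{sec:stable}

We turn to the property of trajectories that does characterize first order equations. To include state representations, fix $0\leq r\leq q$, and write $w'$ for the first $r$ components of $w$. These are the candidate state variables, and only their jumps will be counted. The case $r=q$ corresponds to the Markov property.

\subsection{Patchworks}

Recall that a set $E\subseteq\RR^n$ has locally finite perimeter if the distribution $\nabla\one_E$ is a vector-valued Radon measure.

\begin{definition}
A \emph{patchwork} of a behavior $\B$ is a function
\[
u=\sum_\nu\one_{E_\nu}w_\nu ,
\]
where $w_\nu\in\B^\infty$, and $(E_\nu)$ is a locally finite partition of $\RR^n$ into sets of locally finite perimeter. Its \emph{jump} is the matrix-valued measure
\[
\Jmp(u)=\sum_\nu w'_\nu\otimes\nabla\one_{E_\nu}.
\]
It is a \emph{grid patchwork of mesh $h$} if the pieces are the cubes $h(\nu+[0,1)^n)$, for $\nu\in\ZZ^n$.
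\end{definition}

By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
\nabla u'=\sum_\nu\one_{E_\nu}\nabla w'_\nu+\Jmp(u).
\end{equation}
For polyhedral or smoothly bounded pieces, the total variation $|\Jmp(u)|$ is the surface measure on the interfaces, weighted by $|w'_\nu-w'_\mu|$ on the interface between $E_\nu$ and $E_\mu$. Thus it involves only the values of the trajectories there, and none of their derivatives.

\begin{definition}
A sequence of patchworks $u_j$ has \emph{vanishing jumps} if $|\Jmp(u_j)|(K)\to0$ for every compact set $K$. We say that $w'$ is a \emph{stable state} for $\B$ if every distributional limit of such a sequence lies in $\B$. When this holds with $r=q$, we call $\B$ \emph{stably Markovian}.

A sequence of grid patchworks has \emph{jumps $O(\varepsilon_j)$} if, for each compact $K$, there is a constant $C_K$ such that $|w'_\nu-w'_\mu|\leq C_K\varepsilon_j$ on every common face of two cubes of the $j$th grid that meets $K$.
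\end{definition}

The faces of a grid of mesh $h\leq1$ that meet a fixed compact set have total area $O(1/h)$. Consequently,
\begin{equation}\label{eq:area}
\text{jumps $O(\varepsilon_j)$ on meshes $h_j\leq1$ are vanishing whenever }\varepsilon_j/h_j\to0 .
\end{equation}

\subsection{First order and state representations}

In the next theorem, the behavior is not assumed to be differential.

\begin{theorem}\label{thm:stable}
Let $\B$ be a behavior, and fix any sequence $h_j\to0$ in $(0,1]$. The following are equivalent:
\begin{enumerate}
\item there are constant matrices $A_0,\ldots,A_n$ such that $\B$ is the solution set of
\begin{equation}\label{eq:state}
A_0w+A_1\partial_1w'+\cdots+A_n\partial_nw'=0;
\end{equation}
\item $w'$ is a stable state for $\B$;
\item $\B$ contains every smooth function that is a locally uniform limit of grid patchworks of mesh $h_j$ with jumps $O(h_j^2)$.
\end{enumerate}
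In particular, a behavior is of first order if and only if it is stably Markovian.
\end{theorem}

\begin{proof}
Assume (1). By \eqref{eq:leibniz}, every patchwork $u$ satisfies
\[
A_0u+\sum_kA_k\partial_ku'=\sum_kA_k\Jmp(u)_k ,
\]
where $\Jmp(u)_k$ is the $k$th column of the jump. Along a sequence with vanishing jumps, the right-hand side tends to zero as a distribution. So every limit satisfies \eqref{eq:state}, which proves (2). By \eqref{eq:area}, (2) implies (3).

Assume (3), and consider the finite-dimensional space
\[
J'=\{(w(0),\nabla w'(0))\mid w\in\B^\infty\}.
\]
Choose $A_0,\ldots,A_n$ so that $J'$ is the kernel of the block matrix $(A_0\ A_1\ \cdots\ A_n)$, and let $\widehat\B$ be the solution set of \eqref{eq:state}. By translation invariance, $\B\subseteq\widehat\B$. It remains to show that every smooth $v\in\widehat\B$ lies in $\B$.

Choose a linear map $\sigma\colon J'\to\B^\infty$ that assigns to each element of $J'$ a trajectory realizing it at the origin. For $c\in\RR^n$, the pair $(v(c),\nabla v'(c))$ lies in $J'$, so we may define
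\[
w_c(x)=\sigma\big(v(c),\nabla v'(c)\big)(x-c).
\]
This is a smooth trajectory with $w_c(c)=v(c)$ and $\nabla w_c'(c)=\nabla v'(c)$. As $J'$ is finite-dimensional, the $C^2$ norm of $w_c$ on $c+[-1,1]^n$ is bounded when $c$ ranges over a bounded set. Taylor's formula therefore gives
\[
|w_c(x)-v(x)|\leq C|x-c|,\qquad|w'_c(x)-v'(x)|\leq C|x-c|^2
\]
for $x\in c+[-1,1]^n$, with $C$ locally uniform in $c$.

Form the patchwork $u_j$ of mesh $h_j$ that uses $w_c$ on the cube with center $c$. The first estimate shows that $u_j\to v$ locally uniformly. The second, applied on both sides of a face, shows that the jumps are $O(h_j^2)$. Hence $v\in\B$ by (3).
\end{proof}

For $r<q$, the equations \eqref{eq:state} are of first order in the state and of order zero in the other variables. So the theorem provides the corrected form of both conjectures of \cite{W04}.

\subsection{The admissible tolerances}

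From now on $r=q$. We determine exactly how small the jumps on a grid must be required to be.

\begin{definition}
Let $\omega\colon(0,1]\to[0,\infty)$ be any function. A behavior is \emph{$\omega$-Markovian} if it contains every distributional limit of grid patchworks with meshes $h_j\to0$ and jumps $O(\omega(h_j))$.
\end{definition}

\begin{theorem}\label{thm:tolerance}
Let $n,q\geq2$. The $\omega$-Markovian differential behaviors in $\Dist(\RR^n)^q$ coincide with those of first order if and only if
\[
\lim_{h\to0}\frac{\omega(h)}{h}=0\qquad\text{and}\qquad\limsup_{h\to0}\frac{\omega(h)}{h^2}>0 .
\]
\end{theorem}

\begin{proof}
Suppose both conditions hold. By the first condition, \eqref{eq:area} and Theorem~\ref{thm:stable}, every behavior of first order is $\omega$-Markovian. By the second, there is a sequence $h_j\to0$ with $h_j^2=O(\omega(h_j))$. Every $\omega$-Markovian behavior satisfies Theorem~\ref{thm:stable}(3) for this sequence, and so is of first order.

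Suppose the first condition fails, and choose $h_j\to0$ with $h_j=O(\omega(h_j))$. The constant functions form a behavior of first order. A nonconstant linear function is a limit of piecewise constant functions on these grids with jumps $O(h_j)$. So this behavior is not $\omega$-Markovian.

Suppose the second condition fails, so that $\omega(h)=o(h^2)$. We show that the behavior $\A$ of Example~\ref{ex:affine}, which is not of first order, is $\omega$-Markovian. Let
\[
u_j=\sum_\nu\one_{E_{j,\nu}}(a_{j,\nu}+b_{j,\nu}z)
\]
be grid patchworks with meshes $h_j\to0$ and jumps $O(\omega(h_j))$, converging to $u$. Put $b_j=\sum_\nu\one_{E_{j,\nu}}b_{j,\nu}$.

Every face contains a segment of length $h_j$ parallel to the $x_1$-axis or to the $x_2$-axis. Subtracting the jumps of $u_j$ at its two ends shows that $b_j$ has jumps $O(\omega(h_j)/h_j)$. By \eqref{eq:area}, both $(u_j)$ and $(b_j)$ have vanishing jumps. Now \eqref{eq:leibniz} shows that
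\[
\partial_1u_j-b_j,\qquad\partial_2u_j-ib_j,\qquad\partial_ku_j\quad(k\geq3),\qquad\nabla b_j
\]
all tend to zero as distributions. Hence $u$ satisfies \eqref{eq:affine}. For $q>2$, adjoin vanishing components as before.
\end{proof}

In particular, the choice $\omega=0$ is not admissible. Gluing many pieces of a grid and passing to limits does not characterize first order equations as long as the pieces must agree exactly.

\appendix
\section{The strong Markov property}\label{app:strong}

Rocha and Willems \cite{RW06} proposed a different strengthening of Definition~\ref{def:markov}. We show that in general it is independent of first order representability, already in the plane.

\subsection{Two planar examples}

For a linear subspace $V\subseteq\RR^n$, let $\B_V$ be the smallest differential behavior on $V$ that contains the restrictions $w|_V$ of all $w\in\B^\infty$. A differential behavior $\B$ is \emph{strongly Markovian} if, for every $V$ and every cut of $V$, gluing two such restrictions that agree on $S_0$ gives an element of $\B_V$.

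\begin{proposition}
For $n=2$, there is a behavior of first order that is not strongly Markovian, and a strongly Markovian behavior that is not of first order.
\end{proposition}

\begin{proof}
The first order system
\[
\partial_1w_1=0,\qquad\partial_2w_2=0,\qquad\partial_1w_2+\partial_2w_1=0
\]
has the solutions $(a-cx_2,\,b+cx_1)$, with $a,b,c\in\RR$. If $V$ is the $x_1$-axis, then $\B_V$ consists of the functions $(a,\,b+cx_1)$. Gluing $0$ to $(0,x_1)$ at the origin does not give such a function.

For the second example, write $D=\partial/\partial z$ and $\bD=\partial/\partial\bar z$ on $\CC$, and consider
\[
\bD u=0,\qquad\bD v=D^3u .
\]
The trajectories are $(u,v)=(f,\ \bar zf'''+g)$ with $f$ and $g$ entire. If one of them vanishes on a curve, then $f=0$, and hence $g=0$. So the behavior is Markovian by Lemma~\ref{lem:analytic}, which gives the required property for $V=\RR^2$.

On a line $V$ through the origin, $\bar z$ is a constant multiple of $z$. The restrictions of trajectories to $V$ therefore include all pairs of complex polynomials. No nonzero law annihilates all of these, so $\B_V$ contains every pair of complex distributions, and the gluing condition is automatic. The space $V=0$ has no cuts. Thus $\B$ is strongly Markovian.

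Finally, for $a,b,c\in\CC$, the trajectory $(cz^3/6,\ a+bz+c\bar z)$ has the same $1$-jet at the origin as $(0,\ a+bz+c\bar z)$. So every $1$-jet of $(0,\bar z)$ lies in $J(\B)$, although $(0,\bar z)\notin\B$. By Lemma~\ref{lem:jets}, $\B$ is not of first order.
\end{proof}

\begin{remark}
The second example is infinite-dimensional and autonomous, meaning that none of its variables is free. An equivalence between the strong Markov property and first order descriptions is announced for such planar systems in \cite{RW05}. With the definitions used here, the example shows that it cannot hold without further hypotheses.
\end{remark}

\end{document}
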